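\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Gluck twins of fibred two-knots with aspherical fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which fibred two-knots with hyperbolic closed fibre are
determined by their exteriors. More generally, we consider fibred two-knots
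with aspherical closed fibre whose closed monodromy has finite order, although
no power of the meridian is central. Such a knot is never equivalent to its
Gluck twin as an oriented knot. The proof combines subgroup separability with
a theorem of McCullough on boundary Dehn twists. The orientation hypothesis is
necessary: we construct infinitely many smooth knots of this kind in the
standard four-sphere, with hyperbolic fibres and closed monodromies of
unbounded order, which are determined by their exteriors.
\end{abstract}
\maketitle

\section{The main result and its background}\label{sec:main}
Let $K$ be a smooth oriented two-knot in a homotopy four-sphere $\Sigma$. At
most one other knot has the same exterior \cite{Gluck}, namely the
\emph{Gluck twin} $K^*\subset\Sigma^*$, which inherits an orientation from
$K$. The knot is \emph{reflexive}, or determined by its exterior, if the pairs
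$(\Sigma,K)$ and $(\Sigma^*,K^*)$ are homeomorphic. We call the two knots
\emph{equivalent} if such a homeomorphism can preserve the knot orientations,
with no condition on the ambient orientations. This is the topological version
of \cite[Definition~2.2]{Jab}.

Write $\pi$ for the knot group and $t\in\pi$ for a meridian. If $K$ is fibred
with closed fibre $N$, then $\pi'=\pi_1(N)$. If $N$ is hyperbolic, Mostow
rigidity shows that $t$ acts on $\pi'$ as conjugation by a unique element
$T\in PSL_2(\CC)$.

\begin{mainthm}[Theorems~\ref{thm:inequiv}, \ref{thm:trace} and~\ref{thm:examples}]
Let $K$ be a fibred two-knot with aspherical closed fibre $N$. Suppose that the
isotopy class of the closed monodromy has finite order $n$, and that no
positive power of $t$ is central in $\pi$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The knots $K$ and $K^*$ are inequivalent. If $n$ is odd, or if $N$ has no
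orientation-reversing self-homeomorphism, then $K$ is not reflexive.
\item Suppose that $N$ is hyperbolic. Then $K$ is reflexive if and only if
$\tr T$ is purely imaginary and some orientation-reversing isometry of $\HH^3$
normalizes $\pi'$ and conjugates $T$ to $T^{\pm1}$.
\item For every sufficiently large odd $p$ there is a reflexive knot satisfying
the hypotheses, with $N$ hyperbolic and $n=2p$, which is smooth in the standard
$S^4$.
\end{enumerate}
\end{mainthm}

The closed monodromy of a hyperbolic fibre always has finite order. The theorem
therefore completes the solution of the reflexivity problem for hyperbolic
fibres (Corollary~\ref{cor:hyperbolic}).

\subsection{The reflexivity problem for geometric fibres}
The first nonreflexive two-knots were found by Cappell and Shaneson \cite{CS}
and by Gordon \cite{Gordon}. Plotnick showed that a nontrivial fibred knot
whose punctured fibre has periodic monodromy of odd order is not reflexive
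\cite[Theorem~6.2]{Plotnick86}. Hillman and Plotnick reached the same
conclusion for branched $r$-twist spins of simple knots with $r>2$ \cite{HP}.
Two-twist spins are reflexive. Spherical fibres are studied in \cite{PS}, and
flat and Nil fibres in \cite{HW,Hillman11}. A general account is
\cite[Chapter~18]{Hillman}.

For fibres whose group is not virtually solvable, the theorems just quoted
concern knots in which a power of the meridian is central. This is a strong
restriction, because one mapping torus may have many sections that give knots,
and a section need not be an orbit of the suspension flow. Jab{\l}onowski
\cite{Jab} recently treated a pair of twins with spherical fibre whose closed
monodromy has order six, but which have no periodic monodromy on the punctured
fibre. He proved that both lie in the standard $S^4$ and that they are
different knots.

Part~(i) proves the oriented form of this inequivalence for every aspherical
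fibre, geometric or not, and for every finite order. Part~(iii) shows that the
unoriented form is false. In particular, the expectation that monodromy of
order greater than two prevents reflexivity \cite[Chapter~18]{Hillman} cannot be
extended from the punctured fibre to the closed fibre. We do not settle the
other general question suggested by \cite{Jab}, whether every homotopy sphere
containing such a knot is standard. Parts~(i) and~(ii) do not depend on its
answer.

\subsection{Organization}
Section~\ref{sec:framings} restates Gluck's criterion in terms of a
Stiefel--Whitney class. Section~\ref{sec:twist} proves the three-dimensional
statement behind part~(i). McCullough's theorem, which we use there, was
applied to framings of embedded knots in \cite{CCS}. Separability allows us to
apply it when only a homotopy class is preserved.
Sections~\ref{sec:inequiv} and~\ref{sec:trace} prove parts~(i) and~(ii).
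Section~\ref{sec:examples} constructs the reflexive knots. Their ambient
manifolds are identified by the fibre-torus surgery of
\cite[Proposition~8.4]{Jab}, a form of the twin constructions of Montesinos
\cite{Montesinos} and Plotnick \cite{Plotnick84}.

\section{Framings and the second Stiefel--Whitney class}\label{sec:framings}
Let $Y$ be the closed four-manifold obtained by surgery on $K$, and let
$\nu\gamma=S^1\times D^3$ be the piece glued in. Then $\pi_1(Y)=\pi$, the core
$\gamma$ represents $t$, and $Y$ has the homology of $S^1\times S^3$. The
\emph{degree} is the homomorphism $\pi\to\ZZ$ sending $t$ to $1$. The knots $K$
and $K^*$ are the belt spheres of the two framed surgeries on $\gamma$. If $K$
is fibred, $Y$ is the mapping torus of its closed monodromy.

We write $M(f)$ for the mapping torus of a homeomorphism $f$, and
$\xi\in H^1(M(f);\ZZ/2)$ for the class pulled back from the base circle. Note
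that $\xi^2=0$.

\begin{definition}
A diffeomorphism $f$ of $S^1\times D^d$ or $S^1\times\RR^d$ is \emph{twisted}
if $w_2(M(f))\neq0$.
\end{definition}

Consider a map of the form
\begin{equation}\label{eq:linear}
 f(z,x)=(z^\eps,B(z)x),\qquad \eps=\pm1,\quad B\colon S^1\to O(d)\text{ smooth}.
\end{equation}
It is untwisted exactly when it preserves one, and hence both, of the two
$\mathrm{Pin}^+$ structures. This holds when $B$ is a constant diagonal matrix,
since the tangent bundle of $M(f)$ is then a sum of line bundles pulled back
from the base circle. A full rotation exchanges the two structures. Thus $f$ is
twisted exactly when $B$ is essential in the stable orthogonal group. In
particular, for a solid torus with meridian $m$ and longitude $l$,
\begin{equation}\label{eq:parity}
 f(m)=\pm m,\quad f(l)=\pm l+km
 \quad\Longrightarrow\quad
 \bigl(f\text{ is twisted}\iff k\text{ is odd}\bigr).
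\end{equation}

\begin{definition}
A \emph{symmetry} is a homeomorphism $\Psi$ of $Y$ whose restriction to
$\nu\gamma$ has the form \eqref{eq:linear}. It is \emph{twisted} if this
restriction is twisted. We put $\kappa=\det B$ and write $\psi$ for the induced
automorphism of $\pi$.
\end{definition}

Thus $\psi(t)=t^\eps$ and $\deg\Psi=\eps\kappa$. By Poincar\'e duality, $\Psi$
acts on $H_3(Y)\cong\ZZ$ by $\kappa$. For a fibred knot, $\kappa$ is therefore
the degree of the induced self-homotopy equivalence of $N$.

\begin{lemma}[Gluck's criterion]\label{lem:gluck}
The knot $K$ is reflexive if and only if there is a twisted symmetry. It is
equivalent to $K^*$ if and only if there is a twisted symmetry with $\kappa=1$.
A smooth twisted symmetry gives a diffeomorphism of pairs.
\end{lemma}
\begin{proof}
By uniqueness of normal bundles \cite[Section~9.3]{FQ}, a homeomorphism of
pairs can be isotoped to a linear bundle map near the knots. Every
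homeomorphism of $S^2$ is isotopic to an orthogonal map, and every map
$S^2\to O(2)$ is homotopic to a constant. We may therefore assume that the
homeomorphism is given on $S^2\times D^2$ by an element of $O(3)\times O(2)$,
whose second component is the identity or complex conjugation.

The two copies of $S^2\times D^2$ are attached by maps differing by a full
rotation. Hence the induced homeomorphism of the exterior extends radially over
$\nu\gamma$ as a twisted symmetry, and $\kappa$ is its effect on the knot
orientation. Conversely, the loop $B$ of a twisted symmetry is homotopic to a
full rotation times a constant matrix. After an isotopy in a collar, the
construction can be reversed.
\end{proof}

\section{A diffeomorphism of an aspherical three-manifold cannot twist a loop}
\label{sec:twist}
We use geometrization freely, together with the following results. A general
reference for the first four is \cite{AFW}. Here $Q$ is a closed aspherical
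three-manifold.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Every automorphism of $\pi_1(Q)$ is induced by a diffeomorphism.
\item Every cyclic subgroup of $\pi_1(Q)$ is closed in the profinite topology
\cite{Hamilton}. Consequently each compact subset of the corresponding covering
space embeds in an intermediate finite cover of $Q$ \cite[Lemma~1.4]{Scott}.
\item If $Q$ is orientable, a covering space with infinite cyclic fundamental
group is diffeomorphic to $S^1\times\RR^2$. This is a case of the tameness of
covers with finitely generated fundamental group \cite{Canary}.
\item A torsion-free group containing $\pi_1(Q)$ with finite index is the
fundamental group of a closed aspherical three-manifold. This follows from
Zimmermann's realization theorem \cite{Zimmermann}, applied to a Haken cover.
\item Let $E$ be a compact orientable three-manifold. If a homeomorphism of $E$
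restricts on $\partial E$ to a nonzero power of the Dehn twist about one
essential curve, then that curve bounds a disc in $E$
\cite[Theorem~1]{McCullough}.
\end{enumerate}

\begin{proposition}[No twisting]\label{prop:notwist}
Let $Q$ be a closed orientable aspherical three-manifold, let
$1\neq t\in\pi_1(Q)$, and let $V$ be the cover corresponding to
$\langle t\rangle$. Let $G$ be a based orientation-preserving diffeomorphism of
$Q$ with $G_*(t)=t^\eps$, where $\eps=\pm1$. Then its based lift
$G_V\colon V\to V$ is untwisted.
\end{proposition}
\begin{proof}
By (c), write $V=S^1\times\RR^2$, with core $c$ and $U=S^1\times D^2$. The knot
$G_V(c)$ generates $\pi_1(V)$, and its complement has fundamental group
$\ZZ^2$. Its exterior in a large concentric solid torus is therefore
$T^2\times I$, so it is isotopic to $c$. Choose a compactly supported isotopy
$J_s$ of $V$, starting at the identity, such that $J_1G_V$ preserves $U$. Since
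$G$ preserves orientation, $J_1G_V$ acts on $H_1(\partial U)$ by
\[
 m\longmapsto\eps m,\qquad l\longmapsto\eps(l+km)
\]
for some integer $k$. By \eqref{eq:parity}, it suffices to prove that $k=0$.

Let $U'\subset V$ be a compact solid torus whose interior contains $U$,
$G_V(U)$ and the support of the isotopy. By (b), $U'$ embeds in the cover $Q_1$
corresponding to some finite-index subgroup containing $t$. This subgroup has
only finitely many images under powers of $G_*$, and all of them contain $t$.
Replace it by their intersection. Then $U'$ still embeds in $Q_1$, and $G_V$
descends to a diffeomorphism $G_1$ of $Q_1$.

Transfer the isotopy to the image of $U'$ and extend it by the identity. This
changes $G_1$ to a diffeomorphism that preserves the image of $U$ and acts on
its boundary by the displayed formula. Its square restricts to a homeomorphism
of $E=Q_1\setminus\operatorname{int}U$. After an isotopy in a collar, this
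homeomorphism is the $2k$-th power of a meridional Dehn twist on $\partial E$.

If $k\neq0$, the meridian bounds a disc in $E$ by (e). Together with a meridian
disc of $U$, it forms a sphere meeting the core of $U$ once. This is impossible
because $\pi_2(Q_1)=0$.
\end{proof}

The groups to which we apply this result may have torsion. The next lemma
removes the torsion without replacing $t$ by a power, which could lose the
parity in \eqref{eq:parity}.

\begin{lemma}[A torsion-free subgroup containing the loop]\label{lem:torsionfree}
Suppose that a group $\Pi$ contains the fundamental group of a closed
aspherical three-manifold with finite index. Let $t\in\Pi$ have infinite order,
and let $\psi$ be an automorphism with $\psi(t)=t^{\pm1}$. Then $t$ lies in a
torsion-free $\psi$-invariant subgroup $\Delta$ of finite index.
\end{lemma}
\begin{proof}
Choose the three-manifold subgroup $\Lambda$ to be normal, of index $d$. For
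$k\geq1$, the subgroup $\langle t^k\rangle$ is a finite union of cosets of
$\langle t^{kd}\rangle\leq\Lambda$. By (b) it is closed in the profinite
topology of $\Pi$. Hence the closure $Z$ of $\langle t\rangle$ in the profinite
completion $\widehat\Pi$ is isomorphic to $\widehat\ZZ$, and is torsion-free.

The set
\[
 \Omega=\{x\in\widehat\Pi\setminus\overline\Lambda:\ x^d=1\}
\]
is compact and disjoint from $Z$. It contains the image of every nontrivial
torsion element of $\Pi$. Since $Z$ is the intersection of the open subgroups
containing it, one of these subgroups misses $\Omega$. Its preimage in $\Pi$ is
torsion-free, has finite index and contains $t$. Let $\Delta$ be the
intersection of the finitely many images of this preimage under powers of
$\psi$.
\end{proof}

\section{The oriented twins are inequivalent}\label{sec:inequiv}
\subsection{Passing to a three-dimensional quotient}
By the Wu formula, the Stiefel--Whitney classes of a closed aspherical
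topological manifold depend only on its fundamental group $\Gamma$. We write
them as $w_i(\Gamma)$. They are natural under restriction to subgroups of
finite index.

Assume that $Y$ is aspherical, and let $\Psi$ be a symmetry. Call an infinite
cyclic central subgroup $C\leq\pi$ \emph{admissible} if
\begin{itemize}[leftmargin=1.6em]
\item $\psi(c)=c^\eps$ for all $c\in C$;
\item $\Pi=\pi/C$ contains a closed aspherical three-manifold group with finite
index; and
\item the image of $t$ in $\Pi$ has infinite order.
\end{itemize}
Given such a subgroup, choose $\Delta\leq\Pi$ by Lemma~\ref{lem:torsionfree}.
By (d) and (a), $\Delta=\pi_1(Q)$ for a closed aspherical three-manifold $Q$,
and the automorphism of $\Delta$ defined by $\psi$ is induced by a based
diffeomorphism $G$. As before, $G_V$ is its lift to the cover corresponding to
$\langle t\rangle$.

\begin{proposition}[Comparison of framings]\label{prop:compare}
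The manifold $Q$ is orientable and $\deg G=\kappa$. The symmetry $\Psi$ is
twisted if and only if $G_V$ is twisted.
\end{proposition}
\begin{proof}
The group $\pi\rtimes_\psi\ZZ$ is the fundamental group of the closed
aspherical manifold $M(\Psi)$. Let $\widetilde\Delta\leq\pi$ be the preimage of
$\Delta$, and put $\Gamma=\widetilde\Delta\rtimes_\psi\ZZ$. This subgroup has
finite index, and there is an extension
\[
 1\to C\to\Gamma\xrightarrow{\ q\ }\pi_1(M(G))\to1.
\]
The extension class is the twisted Euler class of a circle bundle over $M(G)$,
whose total space is a closed aspherical manifold with fundamental group
$\Gamma$. Since $C$ is central in $\pi$, its vertical line bundle is pulled
back from the base circle of $M(G)$, with holonomy $\eps$.

The class $w_1(\Gamma)$ is also pulled back from the base circle, and it
records $\deg\Psi=\eps\kappa$. The Whitney formula in degree one now shows that
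$Q$ is orientable and $\deg G=\kappa$. Since $\xi^2=0$, the formula in degree
two gives
\begin{equation}\label{eq:w2}
 w_2(\Gamma)=q^*w_2(M(G)).
\end{equation}

Restrict \eqref{eq:w2} to $A=\langle t\rangle\rtimes\ZZ\leq\Gamma$. The
codimension-zero submanifold $M(\Psi|_{\nu\gamma})\subset M(\Psi)$ is
aspherical with fundamental group $A$, so the left side restricts to its class
$w_2$. The homomorphism $q$ maps $A$ isomorphically onto the fundamental group
of the cover $M(G_V)\to M(G)$. The right side therefore restricts to
$w_2(M(G_V))$.
\end{proof}

\subsection{The choice of a central subgroup}
For the rest of this section, $K$ satisfies the hypotheses of the Main Theorem.
Put $C_0=Z(\pi)\cap\pi'$.

\begin{lemma}[Existence of an admissible subgroup]\label{lem:centre}
The centre of $\pi$ contains an element of degree $n^2$. The group $C_0$ is
trivial or infinite cyclic, and it maps trivially to $H_1(N)$. Every symmetry
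has an admissible subgroup. If $C_0=1$, one can take $C=Z(\pi)$.
\end{lemma}
\begin{proof}
The element $t^n$ acts on $\pi'$ as conjugation by some $g\in\pi'$. Thus
$h=g^{-1}t^n$ centralizes $\pi'$. The subgroup $Z(\pi')\times\langle h\rangle$
is abelian and normal in $\pi$, and $t^n=gh$ acts trivially on it. Hence
$\prod_{i=0}^{n-1}t^iht^{-i}$ is central. Its degree is $n^2$.

Since $H_1(\pi)=\ZZ$, the endomorphism $t-1$ of the finitely generated group
$H_1(N)$ is surjective, and hence bijective. So $C_0$ maps trivially to
$H_1(N)$. The centre of $\pi_1(N)$ is cyclic unless $N=T^3$, and in that case
it injects into $H_1(N)$. Thus $C_0$ is trivial or infinite cyclic.

If $C_0=1$, the degree embeds $Z(\pi)$ in $\ZZ$, so $\psi$ acts on it by
$\eps$. Take $C=Z(\pi)$. If $C_0\cong\ZZ$ and $\psi$ acts on it by $-\eps$,
then $\psi$ has eigenvalues $\eps$ and $-\eps$ on $Z(\pi)\cong\ZZ^2$. Let $C$
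be generated by an $\eps$-eigenvector. In both cases $C\cap\pi'=1$, so $\pi'$
embeds in $\pi/C$ with finite index. The image of $t$ has infinite order
because no positive power of $t$ is central.

It remains to treat the case in which $C_0\cong\ZZ$ and $\psi$ acts on it by
$\eps$. Take $C=C_0$. The element $t$ fixes a nontrivial element of the cyclic
group $Z(\pi')$, so $C=Z(\pi')$. By the Seifert fibre space theorem, $\pi'/C$
is virtually the group of a closed aspherical surface. Therefore
$\pi/C=(\pi'/C)\rtimes\langle t\rangle$ is virtually the group of a bundle over
the circle with such a surface as fibre, and $t$ has infinite order in it.
\end{proof}

\begin{theorem}[Inequivalence]\label{thm:inequiv}
The knots $K$ and $K^*$ are inequivalent. If $n$ is odd, or if $N$ has no
orientation-reversing self-homeomorphism, then $K$ is not reflexive.
\end{theorem}
\begin{proof}
Let $\Psi$ be a symmetry with $\kappa=1$, and choose an admissible subgroup. By
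Proposition~\ref{prop:compare}, $G$ preserves orientation. Then $G_V$ is
untwisted by Proposition~\ref{prop:notwist}, and so is $\Psi$.
Lemma~\ref{lem:gluck} gives the first assertion. If $N$ has no
orientation-reversing self-homeomorphism, then every symmetry has $\kappa=1$ by
(a), so $K$ is not reflexive.

Now let $n$ be odd, and suppose that $\Psi$ is twisted. Then $\kappa=-1$. If
$C_0\neq1$, the manifold $N$ is Seifert fibred with a central fibre of finite
order in homology. Its Euler number is then nonzero, so it has no
orientation-reversing self-homeomorphism \cite{NR}. Hence $C_0=1$. We may take
$C=Z(\pi)$, which is generated by an element of odd degree.

Since $H^2(Y;\ZZ/2)=0$, the Wang sequence shows that the only nonzero class in
$H^2(M(\Psi);\ZZ/2)$ is $\xi\cup\chi$, where $\chi$ extends the degree modulo
two. Thus $w_2(M(\Psi))=\xi\cup\chi$. This class is nonzero on the torus or
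Klein bottle group $C\rtimes\ZZ\leq\Gamma$, because $\chi$ is nonzero on $C$.
But $q$ maps this subgroup onto an infinite cyclic group, so \eqref{eq:w2}
shows that the class vanishes on it. This is a contradiction.
\end{proof}

\section{The trace criterion for hyperbolic fibres}\label{sec:trace}
Let $N=\HH^3/\pi'$ be hyperbolic. The closed monodromy is isotopic to an
isometry \cite{GMT}, so
\begin{equation}\label{eq:geometry}
 Y=(\HH^3\times\RR)/\pi,\qquad t\cdot(x,s)=(Tx,s+1).
\end{equation}
The kernel of the action of $\pi$ on $\HH^3$ is $Z(\pi)$, and the image is a
cocompact lattice. Hence $T$ is loxodromic exactly when no positive power of
$t$ is central.

\begin{theorem}[The trace criterion]\label{thm:trace}
Suppose that $T$ is loxodromic. Then $K$ is reflexive if and only if $\tr T$ is
purely imaginary and some orientation-reversing isometry $u$ normalizes $\pi'$
and satisfies $uTu^{-1}=T^{\pm1}$. In that case the pairs $(\Sigma,K)$ and
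$(\Sigma^*,K^*)$ are diffeomorphic.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:inequiv}, only symmetries with $\kappa=-1$ need be
considered. By Mostow rigidity, such a symmetry acts on $\pi/Z(\pi)$ as
conjugation by an orientation-reversing isometry $u$, which normalizes $\pi'$
and satisfies $uTu^{-1}=T^\eps$. Conversely, given such an isometry, the map
$(x,s)\mapsto(ux,\eps s)$ descends to a diffeomorphism of \eqref{eq:geometry}.
Homotopic circles in a four-manifold are isotopic, so this diffeomorphism is
isotopic to a smooth symmetry with $\kappa=-1$.

It remains to decide whether a symmetry with $\kappa=-1$ is twisted. Apply
Proposition~\ref{prop:compare} with $C=Z(\pi)$. We may take $Q=\HH^3/\Delta$,
with $G$ induced by $u$. Let $\lambda$ be a complex translation length of $T$.
The boundary of a tube around the core of $V=\HH^3/\langle T\rangle$ is
naturally
\[
 \CC/(2\pi i\,\ZZ+\lambda\ZZ),
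\]
with meridian $2\pi i$ and longitude $\lambda$. On this torus $u$ has the form
$\zeta\mapsto\eps\bar\zeta+\text{const}$. Consequently
$\bar\lambda=\lambda+2\pi ik$ for an integer $k$, and by \eqref{eq:parity} the
symmetry is twisted exactly when $k$ is odd. This means that
$\operatorname{Im}\lambda\equiv\pi\pmod{2\pi}$, or equivalently that
$\tr T=\pm2\cosh(\lambda/2)$ is purely imaginary. Lemma~\ref{lem:gluck}
finishes the proof.
\end{proof}

\section{Reflexive knots with hyperbolic fibre in the standard four-sphere}
\label{sec:examples}
\begin{theorem}[Reflexive examples]\label{thm:examples}
For every sufficiently large odd $p$, there is a smooth fibred knot
$K\subset S^4$ with the following properties. Its closed fibre is hyperbolic,
its closed monodromy class has order $2p$, no positive power of its meridian is
central, and $(S^4,K)$ is diffeomorphic to its Gluck twin.
\end{theorem}

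We begin with the mapping torus of an involution of a lens space and knot a
section symmetrically within its homotopy class. We then refill the invariant
torus through that section along a slope preserved by the symmetry.

\subsection{A lens-space mapping torus}
Let $p\geq3$ be odd and put $\theta=2\pi/p$. On $S^3\subset\CC^2$ consider
\[
 R=\begin{pmatrix}\cos\theta&i\sin\theta\\ i\sin\theta&\cos\theta\end{pmatrix},
 \qquad
 \iota=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Since $\iota R\iota=R^{-1}$, the involution $\iota$ descends to the lens space
$L=S^3/\langle R\rangle$. Scalar multiplication gives an effective circle
action on $L$ commuting with $\iota$. Its orbit space $S$ is a sphere with two
cone points of order $p$, and $\iota$ induces a half-turn of $S$ exchanging
them. The point $x_0=[(0,1)]$ is fixed by $\iota$ and lies over a nonsingular
point $o\in S$. Put
\[
 Y_0=(L\times\RR)/\bigl((x,s)\sim(\iota x,s+1)\bigr),\qquad
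 \Phi[x,s]=[x,-s].
\]
The involution $\Phi$ commutes with the scalar circle action on $Y_0$. It
induces an involution $\varphi$ of the orbit orbifold $Q_0$. The underlying
space of $Q_0$ is $S^2\times S^1$, and its singular set is one circle winding
twice around the $S^1$ factor.

The section $\gamma_0=\{[x_0,s]:s\in\RR\}$ normally generates
$\pi_1(Y_0)=\ZZ/p\rtimes_{-1}\ZZ$. Its two framed surgeries are therefore
homotopy four-spheres. This section is also an orbit of a second circle action,
given by translation in $s$. That action extends over both surgeries
\cite[Lemma~5.4]{Jab}, so both are diffeomorphic to $S^4$ by Pao's theorem
\cite{Pao}; see \cite[Remark~5.5]{Jab}. From now on we use only the scalar
action.

\subsection{A symmetric knot in the orbit space}
Let $S^\circ$ be the annulus obtained by removing an $\iota$-invariant pair of
small discs around the cone points. By Myers' theorem
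\cite[Theorem~1.1]{Myers}, the arc $\{o\}\times[0,1]$ is homotopic in
$S^\circ\times[0,1]$, relative to its endpoints, to an arc $b$ whose exterior
$H$ is irreducible, boundary-irreducible, atoroidal and anannular. Choose $b$
independently of $p$ and vertical near its ends.

The boundary of $H$ consists of two pairs of pants and three annuli. Apply
Thurston's hyperbolization theorem to the double of $H$ along the pairs of
pants. It gives $H$ a finite-volume hyperbolic structure in which the annuli
are cusps and the pairs of pants are totally geodesic. Fix disjoint horospherical
cusp neighbourhoods whose boundary annuli all have the same circumference $c$.
Let $w$ be the width of the annulus around $b$, and fix $k$ with $4kw>2\pi$. We
assume from now on that $pc>2\pi$.

Let $a\subset S\times[0,\frac12]$ be a stack of $k$ copies of $b$, and put
$\ell=a\cup\varphi(a)\subset Q_0$. Let $E$ be the exterior of $\ell$ and the
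singular circle. It consists of $2k$ copies of $H$ or its mirror image, glued
cyclically along pairs of pants. Every homeomorphism between hyperbolic
thrice-punctured spheres is isotopic to an isometry. Thus $E$ is hyperbolic,
and the chosen cusp neighbourhoods fit together. Let $m$ and $x$ be meridians
of $\ell$ and of the singular circle. On the cusp tori,
\begin{equation}\label{eq:length}
 \operatorname{length}(x)=c,\qquad
 \operatorname{length}(\sigma)\geq4kw\quad\text{whenever }|\sigma\cdot m|=2.
\end{equation}

Choose a $\varphi$-invariant tubular neighbourhood $\nu\ell$. Form a longitude
$l$ from a push-off of $a$, its image under $\varphi$, and a half-meridian at
level $s=\frac12$. The half-meridian is needed because the gluing at that level
is a half-turn. The involution $\varphi$ preserves the oriented meridian,
reverses $\ell$, and exchanges the two half-meridians. With a suitable
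orientation of $m$, and with $\sigma=2l-m$, we obtain
\begin{equation}\label{eq:slopes}
 \varphi(m)=m,\qquad \varphi(l)=m-l=l-\sigma,\qquad \varphi(\sigma)=-\sigma.
\end{equation}

Lift the homotopy from the vertical arc to $a$, keeping the endpoints fixed.
This gives a section $\tilde a$ over $a$ that is homotopic, relative to its
endpoints, to $\{x_0\}\times[0,\frac12]$. We take it to be vertical near its
ends. Then $\delta=\tilde a\cup\Phi(\tilde a)$ is a $\Phi$-invariant section
over $\ell$. It is homotopic, and hence isotopic, to $\gamma_0$, so both framed
surgeries on $\delta$ give $S^4$.

Radial parallel transport for a $\Phi$-invariant connection extends $\delta$ to
a $\Phi$-invariant section over $\nu\ell$. Let $W\subset Y_0$ be the preimage
of $Q_0\setminus\operatorname{int}\nu\ell$. The section gives an identification
\begin{equation}\label{eq:boundary}
 \partial W=\partial\nu\ell\times S^1,\qquad
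 \Phi|_{\partial W}=\varphi\times\mathrm{id}.
\end{equation}

\subsection{The ambient manifold is standard}
For a slope $\alpha$ on $\partial\nu\ell$, let $V_\alpha$ be the solid torus
with meridian $\alpha$. Put
\[
 W(\alpha)=W\cup(V_\alpha\times S^1),\qquad
 \gamma_\alpha=(\text{core of }V_\alpha)\times\{1\}.
\]
In particular, $(W(m),\gamma_m)=(Y_0,\delta)$. A slope $\beta$ with
$|\alpha\cdot\beta|=1$, together with the orbit direction, frames
$\gamma_\alpha$. Write $\Sigma(\alpha,\beta)$ for the result of this framed
surgery. We use two facts from \cite[Lemma~8.3 and Proposition~8.4]{Jab}:
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item The slopes $\beta$ and $\beta+2\alpha$ give the same framing class.
\item The manifold $\Sigma(\alpha,\beta)$ is also obtained from $W(\beta)$ by a
framed surgery on $\gamma_\beta$.
\end{enumerate}
The circle in (2) is identified in the proof of part~(iv) of that proposition.

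By (2), $\Sigma(l,m)$ is a surgery on $\delta\subset Y_0$, so it is $S^4$.
Since $-\sigma=m-2l$, fact (1) gives $\Sigma(l,\sigma)\cong S^4$. Applying (2)
again, we find that one framed surgery on
\[
 \gamma=\gamma_\sigma\subset Y=W(\sigma)
\]
is diffeomorphic to $S^4$. Let $K\subset S^4$ be its belt sphere.

\subsection{Proof of Theorem~\ref{thm:examples}}
\emph{The fibration.} The circle action on $W$ extends over $Y$ without fixed
points. Let $\mathcal O$ be its orbit orbifold and $h\in\pi$ the class of a
principal orbit. A level sphere of $Q_0$ at $s=0$ meets $\ell$ once and meets
the singular circle twice in the same direction. Hence $H_1(E)$ is generated by
$l,m,x$, with the single relation $m=\pm2x$. It follows that
\[
 H_1(Y)/\langle h\rangle=H_1^{\mathrm{orb}}(\mathcal O)
 =\langle l,x\mid px=0,\ 2l=\pm2x\rangle
\]
has order $2p$. Since $H_1(Y)=\ZZ$, the degree of $h$ is $\pm2p$.

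An invariant closed one-form representing the degree takes a nonzero constant
value on the vector field generating the action. It therefore defines a
fibration $Y\to S^1$. The subgroup $\ZZ/2p$ of the circle acts effectively on
the fibre $N$ with quotient $\mathcal O$, and a generator is the monodromy. The
circle $\gamma$ has degree one, so it is isotopic to a section. Thus $K$ is
fibred with closed fibre $N$.

\emph{The fibre.} The manifold $N$ is obtained from a $2p$-fold cover of $E$ by
Dehn filling. Each filling curve covers $\sigma$ once or covers $x$ exactly $p$
times. By \eqref{eq:length} and the choices of $k$ and $p$, all these curves
have length greater than $2\pi$. The Gromov--Thurston $2\pi$ theorem \cite{BH}
gives $N$ a negatively curved metric in which the cores of the filling solid
tori are geodesics. By geometrization, $N$ is hyperbolic.

A finite group acting effectively on a closed aspherical manifold with
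centreless fundamental group injects into the outer automorphism group, by
Borel's theorem \cite{LR}. Hence the closed monodromy class has order exactly
$2p$. The element $t^{2p}h^{\mp1}\in\pi_1(N)$ is represented by a nonzero power
of a core geodesic, so it is nontrivial and has infinite order. Since $h$ is
central and $\pi_1(N)$ is centreless, no positive power of $t$ is central.

\emph{Reflexivity.} By \eqref{eq:slopes}, the restriction of $\varphi$ to
$\partial\nu\ell$ extends to a diffeomorphism $\varphi'$ of $V_\sigma$. It sends
the longitude $l$ to $l-\sigma$, so it is twisted by \eqref{eq:parity}. By
\eqref{eq:boundary}, the maps $\Phi|_W$ and $\varphi'\times\mathrm{id}$ form a
diffeomorphism of $Y$. On the neighbourhood $V_\sigma\times(\text{interval})$
of $\gamma$ it is twisted. It is therefore isotopic to a smooth twisted
symmetry, and Lemma~\ref{lem:gluck} applies. \qed

\section{Consequences}\label{sec:consequences}
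\begin{corollary}[All hyperbolic fibres]\label{cor:hyperbolic}
Let $K$ be any fibred two-knot with hyperbolic closed fibre. Then $K$ is
equivalent to $K^*$ if and only if it is a two-twist spin, that is, if and only
if $\tr T=0$. The other reflexive knots are exactly those described in
Theorem~\ref{thm:trace}, and infinitely many of them are smooth in the standard
$S^4$.
\end{corollary}
\begin{proof}
If $T$ is loxodromic, apply Theorems~\ref{thm:inequiv} and~\ref{thm:trace}.
Otherwise $T$ has finite order $r$, and $r\geq2$ because $t$ normally generates
$\pi$. The section $\gamma$ can then be taken through a fixed point of $T$. Thus
$K$ has periodic monodromy and is a branched $r$-twist spin \cite{Plotnick84},
of a knot whose $r$-fold branched cover is hyperbolic. For $r>2$ it is not
reflexive \cite{HP}. For $r=2$, the map $(x,s)\mapsto(x,-s)$ descends to
\eqref{eq:geometry}. A framing of $\gamma$ makes a half-turn relative to the
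product coordinates, and this map reverses the sense of the half-turn. It is
therefore a twisted symmetry with $\kappa=1$. The last assertion follows from
Theorem~\ref{thm:examples}, whose knots are distinguished by $p$.
\end{proof}

For the knots of Theorem~\ref{thm:examples}, the Gluck twin is equivalent to
the reverse of $K$ but not to $K$ itself. In particular, these knots are not
equivalent to their reverses.

\begin{remark}[Nil fibres]
The Main Theorem includes Nil fibres with base orbifold $S^2(3,3,3)$, which have
no orientation-reversing self-homeomorphisms. It shows that such a knot is not
reflexive when no power of its meridian is central. To our knowledge
\cite{Hillman11} states the opposite conclusion, so we give an independent
check.

Write $Y=(\mathrm{Nil}\times\RR)/\pi$. In a left-invariant frame, the spin
structures correspond to lifts of the derivative homomorphism $\pi\to SO(3)$ to
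the unit quaternions. The meridian acts on the base plane as a glide reflection
with nonzero translation in a direction $v$. Its derivative is the half-turn
about $v$, whose lifts are the imaginary quaternions $\pm v$. An automorphism
taking $t$ to $t^\eps$ is induced by an isometry taking $v$ to $\eps v$. Since
$\eps v=v^\eps$ as quaternions, it preserves both spin structures. Hence no
symmetry is twisted.
\end{remark}

\end{document}
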